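\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\db}{\bar{\partial}}
\newcommand{\dd}{\partial}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\iv}{^{-1}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\eb}{\mathcal{E}}
\newcommand{\fb}{\mathcal{F}}
\newcommand{\gb}{\mathcal{G}}
\newcommand{\vb}{\mathcal{V}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\mbar}{\overline{M}}
\newcommand{\hp}{H_{par}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}
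\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pardeg}{pardeg}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spann}{Span}
\DeclareMathOperator{\vol}{Vol}

\title[Hermitian-Einstein metrics on parabolic bundles]{Hermitian-Einstein metrics on parabolic bundles over compact complex manifolds: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Kobayashi-Hitchin correspondence of Li and Tian for parabolic bundles over compact Gauduchon surfaces. The initial metric comes from a partition of unity, and no existence theorem for stable bundles is quoted. The same proof covers simple normal crossing divisors in every dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A stable holomorphic vector bundle over a compact complex manifold carries a Hermitian-Einstein metric. This is the hard half of the Kobayashi-Hitchin correspondence. It was proved in \cite{UY86} for K\"ahler manifolds of any dimension, after the work of Narasimhan-Seshadri and Donaldson, and in \cite{Buc88,LY87} for Gauduchon manifolds.

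The parabolic version asks for a metric on the complement $M$ of a divisor $D\subset\mbar$, with growth along $D$ prescribed by flags and weights. It goes back to Mehta and Seshadri \cite{MS80} for curves. K\"ahler surfaces were treated in \cite{LN99,SW01}, higher dimensions with a conical base metric in \cite{Li00}, and Higgs bundles on projective varieties in \cite{Moc06}. Much of this rests on Simpson's theory of analytic stability \cite{Sim88}. For a smooth K\"ahler base metric, \cite{JL25} proves a correspondence by the heat flow, with a different notion of compatible metric.

Li and Tian \cite{LT25} settled the Gauduchon case when $\mbar$ is a surface or $D$ is smooth. They apply the existence theorem of \cite{ZZZ21}, which needs an initial metric with bounded mean curvature. To produce one, they foliate a neighborhood of $D$ by discs orthogonal to $D$, solve a boundary value problem on each disc, extend the flags by parallel transport, and check that the singular terms of the mean curvature cancel. They then compute degrees of subsheaves on a blow-up, and appeal to the extension argument of \cite{LN99}.

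In this paper we observe that integrable mean curvature is enough. A pointwise bound would be used to control the supremum of a solution by an integral. That estimate is local, so it can be made against the \emph{flat} local models of the parabolic structure, and then the curvature of the initial metric does not enter. We may therefore glue the flat models by a partition of unity and run the argument of Uhlenbeck and Yau directly.

\begin{theorem}[cf. Theorem \ref{thm-main2}]\label{thm-main}
Let $\eb$ be a parabolic bundle on a compact Gauduchon manifold $(\mbar^n,\omega)$ with a simple normal crossing divisor $D$, and put $M=\mbar\setminus D$.

Parabolic stability of $\eb$ implies that $\eb|_M$ has a Hermitian-Einstein metric with respect to $\omega$ which is compatible with the parabolic structure.

Conversely, an indecomposable $\eb$ with such a metric is parabolic stable.
\end{theorem}

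The case $n=2$ is \cite[Theorem 1.1]{LT25}, and the case of smooth $D$ is \cite[Theorem 1.2]{LT25}. The general case is announced there as future work.

Apart from textbook material, we use two results: the solvability of the Dirichlet problem on a compact manifold with boundary, and the regularity of weakly holomorphic subbundles (Theorems \ref{thm-dirichlet} and \ref{thm-UY}). Neither involves stability or a divisor, and both already lie behind \cite{ZZZ21}, the first in a perturbed form. The existence theorem of \cite{ZZZ21}, Simpson's assumptions on $M$ and the special initial metric are not needed. One cutoff lemma and a second application of Theorem \ref{thm-UY} replace the blow-ups and the extension argument.

Several ideas are borrowed. Solving Dirichlet problems on an exhaustion and bounding the solutions by stability is the scheme of Mochizuki \cite{Moc20}, carried over to Gauduchon manifolds in \cite{ZZ19}. There the mean curvature is bounded pointwise by a suitable weight. Jiang and Li \cite{JL26} use this scheme for parabolic Higgs bundles with rational weights on K\"ahler manifolds, after correcting the initial metric so that its Hermitian-Einstein error is bounded and compactly supported. The construction of a destabilizing subsheaf from small powers of the solutions is that of \cite{UY86}. The comparison of the two stabilities follows the plan of \cite{Sim88,LN99,LT25}, and the converse is the usual Chern-Weil argument, as in \cite{LT25}.

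Section 2 contains the definitions and the initial metric. Section 3 identifies parabolic stability with analytic stability. Theorem \ref{thm-main} is proved in Section 4. Section 5 is an appendix with proofs of three standard lemmas.

\section{Preliminary}

Throughout, $\mbar$ is compact and connected, $\dd\db\omega^{n-1}=0$, and $\eb$ is a holomorphic vector bundle of rank $r$ on $\mbar$. The irreducible components of $D$ are $D_1,\dots,D_m$. We take $m\geqs1$, since $D=\varnothing$ is the classical case \cite{Buc88,LY87}. Write
\[
\Delta=\ii\Lambda_\omega\dd\db,\qquad \Theta_H=\ii\Lambda_\omega F_H .
\]
A metric $H$ is \emph{Hermitian-Einstein} if its mean curvature $\Theta_H$ is a constant multiple of $\id$. Functions are integrated against $\omega^n/(2\pi n)$. The Gauduchon condition says that the formal adjoint of $\Delta$ satisfies $\Delta^*1=0$.

Let $\sigma_i$ be the canonical section of the line bundle $[D_i]$, and choose smooth metrics with $\|\sigma_i\|^2\leqs e\iv$. Then
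\[
\phi=-\sum_i\log\|\sigma_i\|^2\geqs1
\]
is an exhaustion function of $M$, and $\Delta\phi$ is bounded on $M$.

\subsection{Parabolic stability}

\begin{definition}
A \emph{parabolic structure} on $\eb$ gives, for each $i$, a flag of holomorphic subbundles with real weights
\[
\eb|_{D_i}=\fb^i_1\supsetneq\cdots\supsetneq\fb^i_{m_i}\supsetneq\fb^i_{m_i+1}=0,\qquad 0\leqs\alpha^i_1<\cdots<\alpha^i_{m_i}<1.
\]
On each component of $D_i\cap D_{i'}$, the members of the two flags are required to be totally ordered by inclusion.
\end{definition}

A coherent subsheaf $\vb\subseteq\eb$ is \emph{saturated} if $\eb/\vb$ is torsion free. It is then a subbundle outside an analytic set $S_\vb$ of codimension at least $2$. If $s=\rank\vb$, the line bundle $\det\vb=(\wedge^s\vb)^{**}$ maps to $\wedge^s\eb$, without zeros outside $S_\vb$; see \cite[Chapter V]{Kob87}. The degree is $\deg_\omega\vb=\int_{\mbar}\Theta_\ell$, for any smooth metric $\ell$ on $\det\vb$.

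\begin{definition}
The total weight of $\vb$ along $D_i$ and the \emph{parabolic degree} of $\vb$ are
\[
\beta_i(\vb)=\sum_j\alpha^i_j\dim\frac{\vb_x\cap\fb^i_{j,x}}{\vb_x\cap\fb^i_{j+1,x}},\qquad
\pardeg_\omega\vb=\deg_\omega\vb+\sum_i\beta_i(\vb)\deg_\omega[D_i],
\]
where the fibers are taken at a generic point $x\in D_i$. We call $\eb$ \emph{parabolic stable} if $\frac1s\pardeg_\omega\vb<\frac1r\pardeg_\omega\eb$ for every saturated $\vb\subset\eb$ of rank $0<s<r$.
\end{definition}

\subsection{Metrics compatible with the parabolic structure}

Let $U\subset\mbar$ be a chart in which, after relabeling, the components of $D$ meeting $U$ are $D_i=\{z_i=0\}$, $1\leqs i\leqs k$. We allow $k=0$. A smooth frame $e=(e_1,\dots,e_r)$ of $\eb|_U$ is \emph{adapted}, with weights $a_{li}\in\{\alpha^i_1,\dots,\alpha^i_{m_i}\}$, if
\[
\fb^i_j=\spann\{e_l: a_{li}\geqs\alpha^i_j\}\quad\text{on }D_i\cap U .
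\]
Holomorphic adapted frames exist near every point (Lemma \ref{lem-frame}).

Put $z^{a_l}=\prod_iz_i^{a_{li}}$, using any local branch. The \emph{local model} $K_e$ is the metric on $\eb|_{U\setminus D}$ for which the frame $(z^{-a_l}e_l)$ is unitary. If $e$ is holomorphic, so is this unitary frame, and $K_e$ is flat.

For two metrics $K$ and $H=Kh$ on $\eb|_{U\setminus D}$, write $H\sim K$ on $U$ if
\[
|h|_K,\ |h\iv|_K\in L^\infty_\loc(U)\qquad\text{and}\qquad|\db h|_K\in L^2_\loc(U).
\]
These are conditions up to $D$. By the Leibniz rule, $\sim$ is an equivalence relation.

\begin{lemma}\label{lem-models}
Any two local models satisfy $K_e\sim K_{e'}$ on the overlap of their charts.
\end{lemma}

\begin{proof}
We work near a point $p$ of the overlap. Changing coordinates, or discarding the components of $D$ that miss $p$, multiplies $z^{a_l}$ by a holomorphic unit, which we absorb into $e_l$. So both frames may be taken in the same chart. By transitivity we may assume that $e$ is holomorphic.

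Write $e_l=\sum_jc_{jl}e'_j$. The transition matrix of the two unitary frames is
\[
P_{jl}=c_{jl}\,z^{a'_j-a_l}.
\]
All exponents exceed $-1$. If the exponent of $z_i$ is negative, then $c_{jl}=0$ on $D_i$, because both frames are adapted. Apply Taylor's formula in each such variable in turn. It shows that $P_{jl}$ is a finite sum of smooth multiples of products, over distinct indices $i$, of factors $z_i^\delta$ or $\bar z_iz_i^{\delta-1}$ with $\delta>0$. Each factor is bounded and has differential $O(|z_i|^{\delta-1})$. Hence $P$ is bounded and $|dP|\in L^2$ near $p$. By symmetry $P\iv$ is bounded. The lemma follows, since $K_e\iv K_{e'}$ has matrix $P^*P$ in the holomorphic frame $(z^{-a_l}e_l)$.
\end{proof}

\begin{definition}
A smooth metric $H$ on $\eb|_M$ is \emph{compatible with the parabolic structure} if $H\sim K_e$ for every local model, and $|\Theta_H|_H\in L^1(M)$.
\end{definition}

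\begin{remark}
In \cite[Section 2.2]{LT25} the first condition reads $H\sim\hp$ on $\mbar$, for a particular metric $\hp$. Near a point of $D$, that metric is obtained from a smooth metric and a smooth orthogonal decomposition splitting the flags, by multiplying the summand of weights $(a_i)$ by $\prod_i\|\sigma_i\|^{2a_i}$. So near every point $\hp$ is the local model of a smooth adapted frame. By Lemma \ref{lem-models}, the two definitions agree.
\end{remark}

\begin{proposition}\label{prop-initial}
There are a compatible metric $K$ and a constant $\lambda$ with $\tr\Theta_K=r\lambda$.
\end{proposition}

\begin{proof}
Let $K_0=\sum_\nu\rho_\nu K_{e^\nu}$, where the $e^\nu$ are finitely many holomorphic adapted frames and $\{\rho_\nu\}$ is a partition of unity on $\mbar$ subordinate to their charts. In the unitary frame of a flat local model, $K_0$ has matrix $h=\sum_\nu\rho_\nu P_\nu^*P_\nu$, with $P_\nu$ as in the last proof. Thus $h$ and $h\iv$ are bounded. Since the $P_\nu$ are now holomorphic,
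\[
|dh|^2+|\dd\db h|\leqs C\Big(1+\sum_\nu|dP_\nu|^2\Big)\in L^1 .
\]
As $F_{K_0}=\db(h\iv\dd h)$, the metric $K_0$ is compatible.

For a smooth metric $\ell$ on $\det\eb$, the mean curvature of $\ell'=\ell\prod_i\|\sigma_i\|^{2\beta_i(\eb)}$ on $M$ extends smoothly to $\mbar$. On $\mbar$ the operator $\Delta$ has index zero, its kernel is the constants, and $\Delta^*1=0$. Its image therefore consists of the functions of mean zero, and we can choose $\ell$ so that $\Theta_{\ell'}$ is a constant $r\lambda$.

Define $K=e^\psi K_0$ by $\det K=\ell'$. Locally $r\psi+\log\det h$ is smooth across $D$, so $\psi\in L^\infty$ and $d\psi\in L^2$. Finally, $\Theta_K$ has trace $r\lambda$ and the same trace-free part as $\Theta_{K_0}$.
\end{proof}

We shall prove Theorem \ref{thm-main} in the following form.

\begin{theorem}\label{thm-main2}
Let $K$ and $\lambda$ be as in Proposition \ref{prop-initial}.
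\begin{enumerate}
\item If $\eb$ is parabolic stable, there is a metric $H\sim K$ with $\Theta_H=\lambda\id$.
\item If $\eb$ is indecomposable and some compatible metric is Hermitian-Einstein, then $\eb$ is parabolic stable.
\end{enumerate}
\end{theorem}

\section{Analytic stability}

We first state the two results that we quote. The first is due to Donaldson for K\"ahler metrics and to Zhang for Hermitian metrics.

\begin{theorem}[{\cite{Don92,Zha05}; see also \cite[Theorem 5.1]{ZZZ21}}]\label{thm-dirichlet}
Let $(\eb,K)$ be a Hermitian holomorphic bundle over a compact connected Hermitian manifold $X$ with nonempty smooth boundary, and let $\lambda\in\mathbb R$. There is a metric $H$, smooth up to the boundary, with $\Theta_H=\lambda\id$ on $X$ and $H=K$ on $\dd X$.
\end{theorem}

\begin{theorem}[{\cite{UY86}; see also \cite{Pop05}}]\label{thm-UY}
Let $(\eb,K)$ be a Hermitian holomorphic bundle over a complex manifold. Suppose that $\pi\in W^{1,2}_\loc(\End\eb)$ satisfies $\pi^*=\pi=\pi^2$ and $(\id-\pi)\db\pi=0$. Then $\pi$ is almost everywhere the orthogonal projection onto a saturated coherent subsheaf.
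\end{theorem}

Theorem \ref{thm-UY} is often stated on compact K\"ahler manifolds. Its statement and proof are local, and it is used in this form in \cite{Sim88,ZZZ21}.

Let $H$ be a metric on $\eb|_M$, and let $\vb\subseteq\eb|_M$ be saturated of rank $s$, with orthogonal projection $\pi$. Let $\tau$ be a local holomorphic generator of $\det\vb$, viewed in $\wedge^s\eb$. On $M\setminus S_\vb$, the curvature formula for a subbundle gives
\begin{equation}\label{eq-CW}
\kappa(\vb,H):=-\Delta\log|\tau|^2_H=\tr(\pi\Theta_H)-|\db\pi|_H^2 .
\end{equation}
If $H$ is compatible, the positive part of $\kappa(\vb,H)$ is integrable.

\begin{definition}
For compatible $H$, the \emph{analytic degree} is $d(\vb,H)=\int_M\kappa(\vb,H)\in[-\infty,\infty)$. We call $(\eb,H)$ \emph{analytically stable} if $\frac1sd(\vb,H)<\frac1rd(\eb,H)$ for every saturated $\vb\subset\eb|_M$ of rank $0<s<r$.
\end{definition}

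Both the degree formula and the extension of subsheaves come from the next lemma.

\begin{lemma}\label{lem-cutoff}
Let $A$ be a closed analytic subset of an open set $U\subseteq\mbar$, and let $w\in L^2_\loc(U)$. Suppose that $\Delta w=f\in L^1_\loc(U\setminus A)$ weakly on $U\setminus A$, and that the negative part of $f$ lies in $L^1_\loc(U)$.
\begin{enumerate}
\item If $\codim A\geqs2$, or if $A=D\cap U$ and $w\in L^\infty_\loc(U)$, then $f\in L^1_\loc(U)$ and $\Delta w=f$ weakly on $U$.
\item If $A=D\cap U$ and $|w|\leqs C\phi$, then $f\in L^1_\loc(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $0\leqs\psi\in C_c^\infty(U)$. Let $0\leqs\chi_k\leqs1$ be smooth functions that vanish near $A$ and tend to $1$ off $A$. Testing the equation with $\chi_k\psi$ gives
\[
\int f\chi_k\psi=\int w\chi_k\Delta^*\psi+O(R_k),\qquad R_k=\int_{\supp\psi}|w|\big(|d\chi_k|+|\Delta\chi_k|\big).
\]
If $R_k$ is bounded, Fatou's lemma shows that $f\psi\in L^1$. If $R_k\to0$, dominated convergence then gives $\int f\psi=\int w\Delta^*\psi$. It remains to choose $\chi_k$.

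Suppose $\codim A\geqs2$. The set $A_k$ of points of $\supp\psi$ within distance $1/k$ of $A$ has volume $O(k^{-4})$, by the standard estimate for tubes around analytic sets. Take $\chi_k=1$ at distance at least $1/k$ from $A$, with $|d\chi_k|+|\Delta\chi_k|\leqs Ck^2$. Then $R_k\leqs C\|w\|_{L^2(A_k)}\to0$.

Suppose $A=D\cap U$. Take $\chi_k=\theta(\phi/k)$, where $\theta=1$ on $(-\infty,1]$ and $\theta=0$ on $[2,\infty)$. Since $|d\phi|\leqs C\sum_i\|\sigma_i\|\iv$, we have $|d\phi|\in L^1$ and $\int_{\{\phi\leqs2k\}}|d\phi|^2\leqs Ck$. As $\Delta\phi$ is bounded,
\[
\int\big(|d\chi_k|+|\Delta\chi_k|\big)\leqs C\int_{\{\phi\leqs2k\}}\Big(\frac{1+|d\phi|}{k}+\frac{|d\phi|^2}{k^2}\Big)\leqs\frac Ck .
\]
So $R_k\to0$ if $w$ is locally bounded. If $|w|\leqs C\phi$, then $|w|\leqs2Ck$ on $\supp\chi_k$, and $R_k$ is bounded.
\end{proof}

Fix a smooth metric $K_1$ on $\eb$ over $\mbar$. Since the weights lie in $[0,1)$, every compatible $H$ satisfies
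\begin{equation}\label{eq-growth}
C\iv e^{-\phi}K_1\leqs H\leqs CK_1 .
\end{equation}

\begin{proposition}\label{prop-degree}
If $H$ is compatible and $\vb\subseteq\eb$ is saturated over $\mbar$, then $d(\vb,H)=\pardeg_\omega\vb$.
\end{proposition}

\begin{proof}
Choose a smooth metric $\ell$ on $\det\vb$, write $\beta_i=\beta_i(\vb)$, and set
\[
w=\log\frac{|\tau|_H^2}{|\tau|^2_\ell}-\sum_i\beta_i\log\|\sigma_i\|^2 .
\]
This function does not depend on $\tau$. It lies in $L^2(\mbar)$ by \eqref{eq-growth}, because the logarithm of the norm of a nonzero holomorphic section is locally square integrable. On $M\setminus S_\vb$,
\[
\Delta w=f:=-\kappa(\vb,H)+\Theta_\ell+\sum_i\beta_i\Theta_{[D_i]} .
\]
The negative part of $f$ is integrable, and we must show that $\int f=0$.

Let $Z$ be the union of $S_\vb$, the singular set of $D$, and the sets where the cokernels of the maps $\vb|_{D_i}\to\eb|_{D_i}/\fb^i_j$ are not locally free over $\oo_{D_i}$. It is analytic, of codimension at least $2$ in $\mbar$. Near a point of $D_i\setminus Z$, the sheaf $\vb$ is a subbundle, and so are the intersections $\vb\cap\fb^i_j$ along $D_i$. Take a holomorphic frame $e_1,\dots,e_s$ of $\vb$ adapted to these intersections. Its members of weight $\alpha^i_j$ are independent in $\fb^i_j/\fb^i_{j+1}$, so it extends to a holomorphic adapted frame $e$ of $\eb$. For $\tau=e_1\wedge\cdots\wedge e_s$ we have $|\tau|_{K_e}=|z_i|^{\beta_i}$. Hence $w$ is locally bounded on $\mbar\setminus Z$.

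Apply Lemma \ref{lem-cutoff}(1) first to $D\setminus Z$ in $\mbar\setminus Z$, and then to $Z$ in $\mbar$. We get $\Delta w=f\in L^1$ weakly on $\mbar$, so $\int f=\int w\,\Delta^*1=0$.
\end{proof}

\begin{proposition}\label{prop-extension}
If $H$ is compatible and $\vb\subset\eb|_M$ is saturated with $d(\vb,H)>-\infty$, then $\vb$ extends to a saturated subsheaf of $\eb$ over $\mbar$.
\end{proposition}

\begin{proof}
Let $w=\log(|\tau|^2_{K_1}/|\tau|_H^2)$. Then $|w|\leqs C\phi$ by \eqref{eq-growth}, and on $M\setminus S_\vb$,
\[
\Delta w=\kappa(\vb,H)-\tr(\pi_1\Theta_{K_1})+|\db\pi_1|^2_{K_1},
\]
where $\pi_1$ is the $K_1$-orthogonal projection onto $\vb$. The first term is integrable by hypothesis, and the second is bounded. By Lemma \ref{lem-cutoff}(1) the equation holds weakly on $M$. By Lemma \ref{lem-cutoff}(2) its right side is integrable, so $\db\pi_1\in L^2(M)$.

Since $\pi_1$ is self-adjoint, its whole covariant derivative is in $L^2$. It is bounded, and smooth off the closed set $D\cup S_\vb$. This set has real codimension at least $2$, so almost every real line parallel to a coordinate axis misses it. Hence $\pi_1\in W^{1,2}(\mbar)$. Theorem \ref{thm-UY}, applied on $\mbar$, gives a saturated subsheaf of $\eb$ that agrees with $\vb$ generically. Both are saturated, so they agree on $M$.
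\end{proof}

\begin{proposition}\label{prop-equiv}
For a compatible metric $H$, analytic stability of $(\eb,H)$ is equivalent to parabolic stability of $\eb$.
\end{proposition}

\begin{proof}
Subsheaves of analytic degree $-\infty$ do not destabilize. All others extend to $\mbar$ by Proposition \ref{prop-extension}, and for subsheaves over $\mbar$ the two degrees agree by Proposition \ref{prop-degree}.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}

\begin{proof}[Proof of Theorem \ref{thm-main2}(1)]
Put $\Phi=\Theta_K-\lambda\id$. Then $\tr\Phi=0$ and $|\Phi|\in L^1(M)$; norms are taken with respect to $K$. Let $t\to\infty$ through a sequence of regular values of $\phi$, and put $M_t=\{\phi\leqs t\}$. Every component of $M_t$ has nonempty boundary, since $M$ is connected and noncompact. Theorem \ref{thm-dirichlet} gives metrics $H_t=Kh_t$ with
\[
\Theta_{H_t}=\lambda\id\ \text{ on }M_t,\qquad h_t=\id\ \text{ on }\dd M_t .
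\]
Since $\Delta\log\det h_t=\tr\Phi=0$, the maximum principle gives $\det h_t=1$. Set
\[
N_t=\max_{M_t}\tr h_t,\qquad g_t=h_t/N_t,\qquad\text{so that }0<g_t\leqs\id .
\]

\medskip\noindent\emph{Step 1: an energy inequality.}
Let $0<q\leqs1$. At points of $\dd M_t$ we have $\tr h_t^q=r$ and $d\tr h_t^q=q\,d\log\det h_t=0$. So $\int_{M_t}\Delta\tr h_t^q=0$, by Stokes' theorem and $\Delta^*1=0$. Integrating the inequality of Lemma \ref{lem-power} and dividing by $N_t^q$, we get
\begin{equation}\label{eq-energy}
\int_{M_t}|\dd_Kg_t^q|^2\leqs\int_{M_t}|g_t^{-q/2}\dd_Kg_t^q|^2\leqs-\int_{M_t}\tr(g_t^q\Phi)\leqs\sqrt r\,\|\Phi\|_{L^1}.
\end{equation}
Since $g_t^q$ is self-adjoint, this bounds its whole covariant derivative. Take $q=1$ and pass to a subsequence. By Rellich's theorem, $g_t$ converges almost everywhere, and weakly in $W^{1,2}_\loc(M)$, to some $g$ with $0\leqs g\leqs\id$. Moreover $g_t^{-1/2}\dd_Kg_t$, extended by zero, converges weakly in $L^2(M)$ to some $B$. Hence
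\begin{equation}\label{eq-B}
\dd_Kg=g^{1/2}B .
\end{equation}
We may also assume that either $N_t$ is bounded or $N_t\to\infty$. Steps 2 and 3 exclude the second case.

\medskip\noindent\emph{Step 2: if $N_t\to\infty$, then $g\not\equiv0$.}
Choose $x_t\in M_t$ with $\tr g_t(x_t)=1$. Along a subsequence, $x_t\to p\in\mbar$. Take a flat local model $K_e$ on a small ball $U$ around $p$, with $C\iv K\leqs K_e\leqs CK$, and put $f_t=N_t\iv\tr(K_e\iv H_t)$. Apply Lemma \ref{lem-power} to $K_e$ and $H_t$, with $q=1$. Because $K_e$ is flat, on $U\cap M_t$ we have
\[
(\Delta+|\lambda|)f_t\geqs0,\qquad C\iv\tr g_t\leqs f_t\leqs C\tr g_t .
\]
On $U\cap\dd M_t$ we have $f_t\leqs Cr/N_t$. So $u_t=\max\{f_t,2Cr/N_t\}$ is constant near $U\cap\dd M_t$, and we extend it by this constant to all of $U$. Then $u_t$ is locally Lipschitz and $(\Delta+|\lambda|)u_t\geqs0$ weakly on $U$. The mean value inequality for subsolutions \cite[Theorem 8.17]{GT} gives, for large $t$,
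\[
C\iv\leqs u_t(x_t)\leqs C'\|u_t\|_{L^2(U)}\leqs C''\big(\|\tr g_t\|_{L^2(M_t)}+N_t\iv\big),
\]
with constants independent of $t$. By bounded convergence the right side tends to $C''\|\tr g\|_{L^2(M)}$. Thus $g\not\equiv0$.

\medskip\noindent\emph{Step 3: if $N_t\to\infty$, then $\ker g$ destabilizes.}
Let $\pi$ be the orthogonal projection onto $\ker g$. As $t\to\infty$ we have $g_t^q\to g^q$, and as $q\to0$ we have $g^q\to\id-\pi$. Both limits hold boundedly almost everywhere, and therefore weakly in $W^{1,2}_\loc(M)$ by \eqref{eq-energy}. Take these two limits in \eqref{eq-energy}, using lower semicontinuity, dominated convergence and $\tr\Phi=0$. This gives $\pi\in W^{1,2}_\loc(M)$ and
\begin{equation}\label{eq-pi}
\int_M|\db\pi|^2=\int_M|\dd_K\pi|^2\leqs\int_M\tr(\pi\Phi).
\end{equation}

Differentiating $\pi g=0$ and using \eqref{eq-B}, we find $(\dd_K\pi)g=-\pi g^{1/2}B=0$. Since $g$ and $\id-\pi$ have the same image, $(\dd_K\pi)(\id-\pi)=0$. The adjoint of this identity is $(\id-\pi)\db\pi=0$. By Theorem \ref{thm-UY}, $\pi$ defines a saturated subsheaf $\vb\subseteq\eb|_M$. Its rank $s$ is positive because $\det g=\lim N_t^{-r}=0$, and $s<r$ by Step 2. By \eqref{eq-CW} and \eqref{eq-pi},
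\[
d(\vb,K)=s\lambda\vol(M)+\int_M\big(\tr(\pi\Phi)-|\db\pi|^2\big)\geqs s\lambda\vol(M)=\frac sr\,d(\eb,K).
\]
By Proposition \ref{prop-equiv}, this contradicts parabolic stability.

\medskip\noindent\emph{Step 4: the limit metric.}
So $N_t$ is bounded. As $\det h_t=1$, both $h_t$ and $h_t\iv$ are uniformly bounded. By Lemma \ref{lem-interior}, a subsequence of $H_t$ converges in $C^\infty_\loc(M)$ to a metric $H=Kh$ with $\Theta_H=\lambda\id$, and $h$ and $h\iv$ are bounded. Fatou's lemma and \eqref{eq-energy} with $q=1$ give $\db h\in L^2(M)$. Thus $H\sim K$, and $H$ is compatible with the parabolic structure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main2}(2)]
Let $H$ be a compatible Hermitian-Einstein metric. Let $\vb\subset\eb$ be saturated of rank $0<s<r$, with $H$-orthogonal projection $\pi$. Proposition \ref{prop-degree} and \eqref{eq-CW} give
\[
\pardeg_\omega\vb=\frac sr\pardeg_\omega\eb-\int_M|\db\pi|_H^2 .
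\]
Suppose that the integral vanishes. Then $\pi$ is holomorphic on $M\setminus S_\vb$, and extends across $S_\vb$ by Hartogs' theorem. In a holomorphic adapted frame write $\pi e_l=\sum_j\pi_{jl}e_j$. Since $|\pi|_H$ is bounded, $|\pi_{jl}|\leqs C|z^{a_l-a_j}|$. All exponents exceed $-1$, so the Laurent series of $\pi_{jl}$ has no negative powers. Thus $\pi$ extends to a holomorphic idempotent of trace $s$ on $\mbar$, and $\eb=\ker\pi\oplus\operatorname{im}\pi$. This is excluded, so the integral is positive and $\eb$ is parabolic stable.
\end{proof}

\section{Appendix}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

The following lemmas are standard. The second is the inequality of Uhlenbeck and Yau \cite{UY86}, and the third is the stationary case of the interior estimate in \cite[Section 3]{ZZZ21}.

\begin{lemma}\label{lem-frame}
Every $p\in\mbar$ has a neighborhood with a holomorphic adapted frame.
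\end{lemma}

\begin{proof}
We may assume $p\in D$. Let $D_1,\dots,D_k$ be the components through $p$. The subspaces $\fb^i_{j,p}$ form a chain, so $\eb_p$ has a basis of which each of them is a coordinate subspace. Let $v$ be a basis vector, and let $\gb_i$ be the smallest member of the $i$-th flag containing $v$. It suffices to extend $v$ to a holomorphic section $e$ with $e|_{D_i}\in\gb_i$ for all $i$.

Order the components so that $\rank\gb_i$ is nondecreasing. Then $\gb_j\subseteq\gb_i$ on $D_j\cap D_i$ near $p$, for $j<i$. Start with an extension satisfying the condition on $D_1$. If the condition holds on $D_1,\dots,D_{i-1}$, the image of $e$ in $\eb|_{D_i}/\gb_i$ vanishes on each $D_j\cap D_i$ with $j<i$. So it is the image of $z_1\cdots z_{i-1}\xi$ for a local holomorphic section $\xi$ of $\eb$. Replace $e$ by $e-z_1\cdots z_{i-1}\xi$ and continue.
\end{proof}

\begin{lemma}\label{lem-power}
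For any two metrics $K$ and $H=Kh$, and $0<q\leqs1$,
\[
\frac1q\Delta\tr h^q\geqs|h^{-q/2}\dd_Kh^q|_K^2+\tr\big(h^q(\Theta_K-\Theta_H)\big).
\]
\end{lemma}

\begin{proof}
We have $F_H=F_K+\db(h\iv\dd_Kh)$ and $\dd\tr h^q=q\tr(h^q\,h\iv\dd_Kh)$. Therefore
\[
\frac1q\Delta\tr h^q=\langle h\iv\dd_Kh,\dd_Kh^q\rangle_K+\tr\big(h^q(\Theta_K-\Theta_H)\big).
\]
At a given point, diagonalize $h$ in a unitary basis, with eigenvalues $x_a$. Then $(\dd_Kh^q)_{ab}=c_{ab}(\dd_Kh)_{ab}$, where $c_{ab}=(x_a^q-x_b^q)/(x_a-x_b)$, read as $qx_a^{q-1}$ if $x_a=x_b$. Concavity of $x^q$ gives $0\leqs c_{ab}\leqs x_a^{q-1}$. Hence $x_a\iv c_{ab}\geqs x_a^{-q}c_{ab}^2$. Multiply by $|(\dd_Kh)_{ab}|^2$ and sum.
\end{proof}

\begin{lemma}\label{lem-interior}
On a coordinate ball with a holomorphic frame, the metrics $H$ with $\Theta_H=\lambda\id$ and $C_0\iv\leqs H\leqs C_0$ satisfy uniform interior bounds on all derivatives.
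\end{lemma}

\begin{proof}
Shrink the ball slightly. Write $\Delta=\omega^{i\bar j}\dd_i\dd_{\bar j}$, $T_i=H\iv\dd_iH$ and $Q=\sum_k|T_k|_H^2$. The equation reads $\omega^{i\bar j}\dd_{\bar j}T_i=-\lambda\id$. The Chern connection $\nabla$ of $H$ on $\End\eb$ has zero mean curvature, and $\nabla_iT_k=\dd_iT_k+[T_i,T_k]=\dd_kT_i$. Differentiating the equation in $z_k$ thus gives
\[
\omega^{i\bar j}\nabla_i\nabla_{\bar j}T_k=\omega^{i\bar j}\nabla_{\bar j}\nabla_iT_k=-(\dd_k\omega^{i\bar j})\nabla_{\bar j}T_i .
\]
So $\Delta Q\geqs|\nabla T|^2-CQ^{1/2}|\nabla T|$. Also $|dQ|\leqs CQ^{1/2}|\nabla T|$. For a compactly supported cutoff $\chi$, these give $\Delta(\chi^2Q)\geqs-CQ$.

Lemma \ref{lem-power} with $q=1$ and the constant metric gives $\Delta\tr H\geqs C\iv Q-C$. Hence $\chi^2Q+C_1\tr H+C_2|z|^2$ is subharmonic for suitable constants $C_1,C_2$, and the maximum principle bounds $\chi^2Q$. The higher bounds follow from $L^p$ and Schauder estimates for $\Delta H=\omega^{i\bar j}(\dd_{\bar j}H)H\iv\dd_iH-\lambda H$.
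\end{proof}

\begin{thebibliography}{ZZZ21}

\bibitem[Buc88]{Buc88} N.~P. Buchdahl, \emph{Hermitian-Einstein connections and stable vector bundles over compact complex surfaces}, Math. Ann. \textbf{280} (1988), 625--648.

\bibitem[Don92]{Don92} S.~K. Donaldson, \emph{Boundary value problems for Yang-Mills fields}, J. Geom. Phys. \textbf{8} (1992), 89--122.

\bibitem[GT01]{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, Classics in Mathematics, Springer, 2001.

\bibitem[JL25]{JL25} T.~Jiang and Jiayu Li, \emph{Kobayashi-Hitchin correspondence for saturated reflexive parabolic sheaves on K\"ahler manifolds}, arXiv:2506.03579.

\bibitem[JL26]{JL26} T.~Jiang and Jiayu Li, \emph{Parabolic Bogomolov-Gieseker inequality and pluriharmonic metrics on regular parabolic Higgs sheaves over compact K\"ahler manifolds}, arXiv:2608.23787.

\bibitem[Kob87]{Kob87} S.~Kobayashi, \emph{Differential geometry of complex vector bundles}, Princeton University Press, 1987.

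\bibitem[Li00]{Li00} Jiayu Li, \emph{Hermitian-Einstein metrics and Chern number inequalities on parabolic stable bundles over K\"ahler manifolds}, Comm. Anal. Geom. \textbf{8} (2000), 445--475.

\bibitem[LN99]{LN99} Jiayu Li and M.~S. Narasimhan, \emph{Hermitian-Einstein metrics on parabolic stable bundles}, Acta Math. Sin. (Engl. Ser.) \textbf{15} (1999), 93--114.

\bibitem[LT25]{LT25} X.~Li and G.~Tian, \emph{Hermitian-Einstein metrics on parabolic bundles over compact complex surfaces}, arXiv:2506.15458.

\bibitem[LY87]{LY87} Jun Li and S.-T. Yau, \emph{Hermitian-Yang-Mills connection on non-K\"ahler manifolds}, in: Mathematical aspects of string theory, World Scientific, 1987, 560--573.

\bibitem[Moc06]{Moc06} T.~Mochizuki, \emph{Kobayashi-Hitchin correspondence for tame harmonic bundles and an application}, Ast\'erisque \textbf{309} (2006).

\bibitem[Moc20]{Moc20} T.~Mochizuki, \emph{Kobayashi-Hitchin correspondence for analytically stable bundles}, Trans. Amer. Math. Soc. \textbf{373} (2020), 551--596.

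\bibitem[MS80]{MS80} V.~B. Mehta and C.~S. Seshadri, \emph{Moduli of vector bundles on curves with parabolic structures}, Math. Ann. \textbf{248} (1980), 205--239.

\bibitem[Pop05]{Pop05} D.~Popovici, \emph{A simple proof of a theorem by Uhlenbeck and Yau}, Math. Z. \textbf{250} (2005), 855--872.

\bibitem[Sim88]{Sim88} C.~T. Simpson, \emph{Constructing variations of Hodge structure using Yang-Mills theory and applications to uniformization}, J. Amer. Math. Soc. \textbf{1} (1988), 867--918.

\bibitem[SW01]{SW01} B.~Steer and A.~Wren, \emph{The Donaldson-Hitchin-Kobayashi correspondence for parabolic bundles over orbifold surfaces}, Canad. J. Math. \textbf{53} (2001), 1309--1339.

\bibitem[UY86]{UY86} K.~Uhlenbeck and S.-T. Yau, \emph{On the existence of Hermitian-Yang-Mills connections in stable vector bundles}, Comm. Pure Appl. Math. \textbf{39} (1986), S257--S293.

\bibitem[Zha05]{Zha05} X.~Zhang, \emph{Hermitian-Einstein metrics on holomorphic vector bundles over Hermitian manifolds}, J. Geom. Phys. \textbf{53} (2005), 315--335.

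\bibitem[ZZ19]{ZZ19} C.~Zhang and X.~Zhang, \emph{Analytically stable Higgs bundles on some non-K\"ahler manifolds}, arXiv:1907.05992.

\bibitem[ZZZ21]{ZZZ21} C.~Zhang, P.~Zhang and X.~Zhang, \emph{Higgs bundles over non-compact Gauduchon manifolds}, Trans. Amer. Math. Soc. \textbf{374} (2021), 3735--3759.

\end{thebibliography}
\end{document}
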